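\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\gothq}{\mathfrak{q}}
\newcommand{\Kbar}{\overline{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Cyclic reduction densities without simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11G05; 11R45}
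\keywords{elliptic curves, division fields, cyclic reduction}

\begin{document}

\begin{abstract}
For an elliptic curve over a number field that has no complex
multiplication (CM), Campagna and Stevenhagen factored the cyclic
reduction density into a finite sum, supported on an explicit set of
primes, and a universal Euler product. We give a short proof of their
theorem, with a smaller set of primes. Where earlier arguments use the
simplicity of $\PSL_2(\F_\ell)$, ours uses two identities between
$2\times2$ matrices.

We also give direct proofs of their two companion theorems for curves
with CM.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $K$ be a number field of discriminant $\Delta_K$, and $E/K$ an
elliptic curve. A prime $\gothp$ of good reduction is said to be
\emph{of cyclic reduction} if the points of the reduced curve over the
residue field of $\gothp$ form a cyclic group. This fails exactly when
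the group contains $(\Z/\ell\Z)^2$ for some prime number $\ell$.
Writing $K_m=K(E[m])$ for the $m$-division field of $E$, this means
that $\gothp$ splits completely in $K\subset K_\ell$ for some prime
number $\ell$ coprime to $\gothp$.

As in Artin's problem on primitive roots, sieving out these primes
leads to the sums
\begin{equation}\label{delta}
\delta_{E/K}=\sum_{m=1}^\infty\frac{\mu(m)}{[K_m:K]}
\qquad\text{and}\qquad
\delta_{E/K}(n)=\sum_{m\mid n}\frac{\mu(m)}{[K_m:K]}.
\end{equation}
By inclusion-exclusion, $\delta_{E/K}(n)$ is the proportion of elements
of $\Gal(K_n/K)$ that are non-trivial on $K_\ell$ for all primes
$\ell\mid n$, so it lies in $\Q_{\ge0}$. Under the Generalized Riemann
Hypothesis, the primes of cyclic reduction have density $\delta_{E/K}$.
This is due to Serre for $K=\Q$, see \cite{Murty}, and the general case
is in \cite[Section 2]{CS}.

The three theorems of Campagna and Stevenhagen
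\cite[Theorems 1.1--1.3]{CS} evaluate the series $\delta_{E/K}$, and
they are unconditional. Our purpose is to give a simpler proof of the
first and main one. We prove the other two as well.

\medskip\noindent
{\bf Case 1.}
Suppose that $E$ has no CM over $\Kbar$. We call a prime number $\ell$
\emph{critical} in each of the following situations:
\begin{enumerate}
\item $\ell=2$;
\item every prime of $K$ over $\ell$ is ramified over $\Q$ or of bad
reduction for $E$;
\item $\Gal(K_\ell/K)$ is a proper subgroup of
$\Aut(E[\ell])\cong\GL_2(\F_\ell)$.
\end{enumerate}
Serre \cite[Th\'eor\`eme 2]{Serre72} proved that (3) holds for only
finitely many $\ell$. As in \cite{CS}, this ensures that the integer
$n$ below exists. It has no other role in the proof.

\begin{thm}\label{main}
For $E/K$ without CM and $n\in\Z_{>0}$ divisible by all critical
primes, we have
\[
\delta_{E/K}=\delta_{E/K}(n)\cdot
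\prod_{\ell\nmid n,\ \ell\ \mathrm{prime}}
\left(1-\frac1{(\ell^2-1)(\ell^2-\ell)}\right).
\]
The series for $\delta_{E/K}$ converges absolutely, and the infinite
product is non-zero.
\end{thm}

\noindent
In \cite[Theorem 1.1]{CS}, the integer $n$ is the product of the primes
that divide $30\Delta_K$, lie under some prime of bad reduction, or
satisfy (3). Every critical prime is among these, so that theorem is a
special case of Theorem \ref{main}.

What has to be shown is that $K_\ell\cap K_m=K$ when $\ell$ is
non-critical and does not divide $m$. Campagna and Stevenhagen first
deal with the subfield $K(\zeta_\ell)$ of $K_\ell$ by ramification.
They then compare Jordan-H\"older factors, using the normal subgroups
of $\SL_2(\F_\ell)$ and a list of the simple groups that occur in
$\GL_2(\Z/m\Z)$. That list comes from the classification of the
subgroups of $\PSL_2(\F_p)$. Ramification and the Weil pairing also
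underlie the bound of Jones \cite{Jones} for the level of the adelic
Galois image.

The argument closest to ours is that of Milner and Shotton
\cite[Proposition 2.9(2)]{MS}, for $K=\Q$ and odd prime power level.
It already covers the primes 3 and 5. They use ramification to reduce
to the statement that no proper normal subgroup of $\GL_2$ has
surjective determinant, and we make the same reduction. To prove that
statement, they exclude abelian quotients by means of the commutator
subgroup of $\GL_2$. They exclude non-abelian simple quotients by
descending to prime level with Serre's lifting lemma, and then using
that $\PSL_2(\F_\ell)$ is simple and not a direct factor of
$\PGL_2(\F_\ell)$.

Our simplification lies in the proof of this statement, Lemma
\ref{group} below. It takes one paragraph, treats all odd $\ell$ alike,
and assumes nothing about the subgroups, commutators or generators of
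$\GL_2$ and $\SL_2$. The statement itself is not new: for $\ell\ge5$ it
also follows from the description of the normal subgroups of
$\GL_2(\F_\ell)$ that goes back to Jordan and Dickson. The device of
putting a matrix in companion form is familiar from textbook proofs of
that description.

\medskip
In the two remaining cases, $\OO=\End_{\Kbar}(E)$ is an order of
discriminant $\Delta(\OO)$ in an imaginary quadratic field $F$. Here we
follow \cite{CS} and call $\ell$ \emph{critical} if it divides
$\Delta(\OO)\Delta_K$ or lies under a prime of bad reduction.

\medskip\noindent
{\bf Case 2.}
If $K$ contains $F$, the group $(\OO/\ell\OO)^*$ takes the place of
$\GL_2(\F_\ell)$.

\begin{thm}\label{cm}
For $E/K$ with CM by $\OO\subset K$ and $n\in\Z_{>0}$ divisible by all
critical primes, the series for $\delta_{E/K}$ converges absolutely,
and we have
\[
\delta_{E/K}=\delta_{E/K}(n)\cdot
\prod_{\ell\nmid n,\ \ell\ \mathrm{prime}}
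\left(1-\frac1{\#(\OO/\ell\OO)^*}\right).
\]
\end{thm}

\noindent
The proof in \cite{CS} quotes a ramification theorem of Campagna and
Pengo \cite[Proposition 3.3]{CP}. We prove the case of prime level,
which is all that is needed. Like them, and like Serre
\cite[\S1]{Serre72}, we estimate ramification in the formal group, but
we do not have to separate split and inert $\ell$.

\medskip\noindent
{\bf Case 3.}
If $K$ does not contain $F$, one passes to $KF$, where Theorem \ref{cm}
applies.

\begin{thm}\label{cm2}
For $E/K$ with CM-field $F\not\subset K$, the primes of cyclic
reduction that are inert in $K\subset KF$ have a density
$\delta^{\mathrm{ss}}_{E/K}$, and we have
\[
\delta_{E/K}=\delta^{\mathrm{ss}}_{E/K}+\tfrac12\delta_{E/KF},
\qquad
\delta^{\mathrm{ss}}_{E/K}=
\begin{cases}
1/2&\text{if }F\subset K_2;\\
0&\text{if }K_2=K;\\
1/4&\text{otherwise.}
\end{cases}
\]
\end{thm}

\noindent
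The notation reflects Deuring's theorem
\cite[Chapter 13, Theorem 12]{Lang}, by which the inert primes are the
supersingular ones, up to a set of density zero. We obtain Theorem
\ref{cm2} by subtracting two series that differ in at most two terms.
The ring class fields and ray class fields used in \cite{CS} are not
needed.

\section{The factorization in the non-CM case}

\noindent
This section contains the whole proof of Theorem \ref{main}. It uses
two textbook properties of division fields.
\begin{itemize}
\item[(A)] The field $K_m$ contains a primitive $m$-th root of unity
$\zeta_m$, and we have $\sigma(\zeta_m)=\zeta_m^{\det\sigma}$ for
$\sigma\in\Gal(K_m/K)\subset\GL_2(\Z/m\Z)$. This follows from the Weil
pairing \cite[III.8]{AEC}.
\item[(B)] A prime of good reduction that does not divide $m$ is
unramified in $K\subset K_m$ \cite[VII.4.1]{AEC}.
\end{itemize}

\begin{thm}\label{disjoint}
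For $E/K$ without CM and $\ell$ a non-critical prime, we have
$K_\ell\cap K_m=K$ for all $m\in\Z_{>0}$ coprime to $\ell$.
\end{thm}

\noindent
All the group theory that we need is in the following lemma.

\begin{lem}\label{group}
Let $\ell$ be an odd prime, and $H$ a normal subgroup of
$G=\GL_2(\F_\ell)$ with $\det H=\F_\ell^*$. Then $H$ equals $G$.
\end{lem}

\begin{proof}
Fix a non-square $d\in\F_\ell^*$. The matrices
\[
C_t=\begin{pmatrix}0&-d\\1&t\end{pmatrix},\qquad
U_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
J_t=\begin{pmatrix}1&t\\0&-1\end{pmatrix}
\qquad(t\in\F_\ell)
\]
satisfy $U_t^\ell=J_t^2=1$ and
\begin{equation}\label{identities}
C_t=C_sU_{t-s},\qquad U_t=J_0J_t.
\end{equation}
Every coset of $H$ contains a matrix $g$ of determinant $d$. As $d$ is
a non-square, $g$ is not scalar, so there is a basis of the form
$v,gv$. On this basis $g$ becomes some $C_t$. In particular, the normal
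subgroup $H$ itself contains some $C_s$, and the first identity in
\eqref{identities} shows that \emph{every element of $G/H$ is conjugate
to the image of some $U_t$}. All elements of $G/H$ therefore have odd
order, so the involutions $J_t$ lie in $H$. By the second identity, so
do all $U_t$. Hence $G/H$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
The field $L=K_\ell\cap K_m$ is Galois over $K$, so $H=\Gal(K_\ell/L)$
is normal in $\Gal(K_\ell/K)=\GL_2(\F_\ell)$. Choose a prime
$\gothp\mid\ell$ of $K$ that is of good reduction and unramified over
$\Q$. By (B), a prime of $L\subset K_m$ over $\gothp$ is still
unramified over $\Q$. The shifted cyclotomic polynomial
$\Phi_\ell(X+1)$ is Eisenstein at such a prime, so $\Phi_\ell$ is
irreducible over $L$. By (A), this means that $\det H=\F_\ell^*$.
Lemma \ref{group} now gives $L=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
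Put $g_\ell=[K_\ell:K]$. A squarefree positive integer is uniquely of
the form $ab$ with $a\mid n$ and $b$ coprime to $n$. We obtain $K_{ab}$
from $K_a$ by adjoining the Galois extensions $K_\ell$ with
$\ell\mid b$ one at a time, so Theorem \ref{disjoint} yields
\begin{equation}\label{degrees}
[K_{ab}:K]=[K_a:K]\cdot\prod_{\ell\mid b}g_\ell.
\end{equation}
For $\ell\nmid n$ we have $g_\ell=(\ell^2-1)(\ell^2-\ell)$, so
$\sum_\ell g_\ell^{-1}$ is finite. By \eqref{degrees}, the series for
$\delta_{E/K}$ is then the absolutely convergent expansion of
$\delta_{E/K}(n)\prod_{\ell\nmid n}(1-g_\ell^{-1})$. The infinite
product converges absolutely and has no factor equal to 0, so it is
non-zero.
\end{proof}

\noindent
The remark and example that follow are not used elsewhere.

\begin{remark}
Lemma \ref{group} and its proof remain valid over $\Z/q\Z$ for any
power $q$ of $\ell$. One takes $d$ to be a non-square modulo $\ell$,
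chooses $v$ such that $v,gv$ is a basis modulo $\ell$, and uses
$U_t^q=1$. As $\Phi_q(X+1)$ is again Eisenstein, Theorem \ref{disjoint}
holds for $K_q$ in place of $K_\ell$ whenever
$\Gal(K_q/K)=\GL_2(\Z/q\Z)$.

For non-critical $\ell\ge5$, this equality is automatic. Indeed,
Serre's lifting lemma \cite[p.~IV-23, Lemma 3]{Serre68} states that for
$\ell\ge5$, no proper subgroup of $\SL_2(\Z/q\Z)$ maps onto
$\SL_2(\F_\ell)$. It applies to the commutator subgroup of
$\Gal(K_q/K)$, and the determinant is surjective as before. This
recovers the $\ell$-adic form \cite[Theorem 3.4]{CS} of the
disjointness.
\end{remark}

\begin{example}
The curve $y^2+y=x^3-x$ over $K=\Q$ has discriminant 37, and
$\Gal(K_\ell/\Q)=\GL_2(\F_\ell)$ for all $\ell$ \cite[5.5.6]{Serre72}.
Theorem \ref{main} allows $n=74$, where \cite{CS} takes $n=1110$.
As $\sqrt{37}$ lies in both $K_2$ and $\Q(\zeta_{37})\subset K_{37}$,
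we have
\[
\delta_{E/\Q}(74)-\delta_{E/\Q}(2)\,\delta_{E/\Q}(37)
=\frac1{[K_{74}:\Q]}-\frac1{[K_2:\Q][K_{37}:\Q]}>0.
\]
The factorization is therefore false for $n=37$ and for $n=2$. Neither
(1) nor (2) can be dropped from the definition of a critical prime.
\end{example}

\section{The factorization for CM-curves}

\noindent
We now assume that $E$ has CM by $\OO=\Z[\theta]$. We embed $\OO$ in
$\Kbar$ through its action on a non-zero invariant differential of
$E/K$, and write $[\alpha]$ for the endomorphism that multiplies this
differential by $\alpha$. Conjugating $[\alpha]$ by
$\sigma\in\Gal(\Kbar/K)$ then gives $[\sigma\alpha]$, so we have
\begin{equation}\label{semilinear}
\sigma([\alpha]P)=[\sigma\alpha](\sigma P)
\qquad\text{for }P\in E(\Kbar).
\end{equation}
Let $\ell$ be any prime. An endomorphism that kills $E[\ell]$ is
divisible by $\ell$ \cite[III.4.11]{AEC}, so $\OO/\ell\OO$ acts
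faithfully on $E[\ell]$. In particular, $\theta$ does not act as a
scalar, and $E[\ell]$ has a basis $P,[\theta]P$. Thus $E[\ell]$ is free
of rank 1 over $\OO/\ell\OO$, and \eqref{semilinear} provides an
inclusion
\begin{equation}\label{cartan}
\Gal(K_\ell F/KF)\subset(\OO/\ell\OO)^*.
\end{equation}
For {\bf Case 2}, we need the following counterpart of Theorem
\ref{disjoint}.

\begin{thm}\label{cmdisjoint}
For $\OO\subset K$ and $\ell$ non-critical, we have
$\Gal(K_\ell/K)=(\OO/\ell\OO)^*$, and $K_\ell\cap K_m=K$ for all
$m\in\Z_{>0}$ coprime to $\ell$.
\end{thm}

\noindent
The proof uses the formal group at a prime of good reduction
\cite[IV.1, VII.2.2]{AEC}. Over the completion, the coordinate $z=-x/y$
of a minimal model maps the kernel of reduction bijectively to the
maximal ideal, with the origin going to 0. Every $[\alpha]$ acts on
this kernel by a power series $[\alpha](z)=\alpha z+\cdots$. Its
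coefficients are integral, since endomorphisms extend to the smooth
model; see also \cite[Theorem 2.9]{Streng}.

\begin{proof}
As $\ell\nmid\Delta(\OO)$, the ring $\OO/\ell\OO$ is the product of the
fields $\OO/\lambda$, with $\lambda$ ranging over the primes of $\OO$
over $\ell$. Fix $\lambda$, and let $\gothq$ be a prime of $K_\ell$
over $\lambda$, with normalized valuation $w$ and inertia group
$I\subset\Gal(K_\ell/K)$. As $\ell\nmid\Delta_K$, we have
$\#I=w(\ell)$. We claim that $I$ is the factor $(\OO/\lambda)^*$ of
$(\OO/\ell\OO)^*$.

Let $V\subset E[\ell]$ be the kernel of reduction modulo $\gothq$.
It is non-zero, since the $\ell$-torsion of an elliptic curve in
characteristic $\ell$ has at most $\ell$ points. The power series above
show that $V$ is an $\OO$-submodule of $E[\ell]\cong\OO/\ell\OO$ on
which every $\alpha\in\OO\setminus\lambda$ acts injectively. Hence $V$
is the factor $\OO/\lambda$. Inertia does not change the reduction of a
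point, so $I$ acts trivially on $E[\ell]/V$. This shows that
$I\subset(\OO/\lambda)^*$.

The non-zero points of $V$ give $\#V-1$ distinct zeros of the integral
power series $[\ell](z)/z=\ell+\cdots$ in the maximal ideal. Dividing
out the corresponding linear factors, we see that the product of these
zeros divides $\ell$. We find
\[
\#I=w(\ell)\ge\#V-1=\#(\OO/\lambda)^*,
\]
which proves the claim.

By (B), the group $I$ fixes $K_\ell\cap K_m$. Varying $\lambda$, we
conclude that $\Gal(K_\ell/K_\ell\cap K_m)$ is all of
$(\OO/\ell\OO)^*$. In view of \eqref{cartan}, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
By Theorem \ref{cmdisjoint}, formula \eqref{degrees} holds with
$g_\ell=\#(\OO/\ell\OO)^*\ge(\ell-1)^2$ for $\ell\nmid n$. The sum
$\sum_\ell g_\ell^{-1}$ is again finite, and we expand the product as
in the proof of Theorem \ref{main}.
\end{proof}

\noindent
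{\bf Case 3} rests on one more consequence of \eqref{semilinear}. Its
first assertion, and the idea of deriving it from the Galois action on
$\OO$, are well known: see \cite[Lemma 3.15]{BCS}, and
\cite[Lemma 15]{CCS}, where Serre is credited.

\begin{lem}\label{contains}
If $\ell$ is a prime with $F\not\subset K_\ell$, then we have $\ell=2$
and $[K_2:K]\le2$.
\end{lem}

\begin{proof}
Let $X^2-tX+c\in\Z[X]$ be the minimal polynomial of $\theta$. Choose
$\sigma\in\Gal(\Kbar/K_\ell)$ with $\sigma\theta=t-\theta$. By
\eqref{semilinear}, the elements $\theta$ and $t-\theta$ act in the
same way on $E[\ell]$, so $2\theta-t$ lies in
$\ell\OO=\ell\Z+\ell\Z\theta$. This forces $\ell=2$ and $2\mid t$.
The ring $\OO/2\OO\cong\F_2[X]/(X+c)^2$ then has two units, and
$\Gal(K_2/K)\cong\Gal(K_2F/KF)$ embeds in its unit group by
\eqref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cm2}]
The $m$-th term of the absolutely convergent series
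$\frac12\delta_{E/KF}$ is $\mu(m)/[K_mF:K]$. A squarefree $m>2$ has an
odd prime factor, so it satisfies $K_mF=K_m$ by Lemma \ref{contains}.
Only $m=1$ and $m=2$ therefore contribute to the difference
\begin{equation}\label{difference}
\delta_{E/K}-\tfrac12\delta_{E/KF}
=1-\frac12-\frac1{[K_2:K]}+\frac1{[K_2F:K]}.
\end{equation}
This equals $\frac12$ for $F\subset K_2$. Otherwise $[K_2:K]$ is 1 or 2
by Lemma \ref{contains}, and it equals 0 or $\frac14$, respectively.

By the Chebotarev density theorem, \eqref{difference} is the density of
the primes of $K$ that split completely in neither $KF$ nor $K_2$.
A prime that is inert in $KF$ cannot split completely in
$K_\ell\supset KF$ for any odd $\ell$. Up to finitely many exceptions,
the primes counted by \eqref{difference} are thus the inert primes of
cyclic reduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS}
A. Bourdon, P. L. Clark and J. Stankewicz,
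\emph{Torsion points on CM elliptic curves over real number fields},
Trans. Amer. Math. Soc. \textbf{369} (2017), 8457--8496.

\bibitem{CP}
F. Campagna and R. Pengo,
\emph{Entanglement in the family of division fields of elliptic curves
with complex multiplication},
Pacific J. Math. \textbf{317} (2022), 21--66; arXiv:2006.00883.

\bibitem{CS}
F. Campagna and P. Stevenhagen,
\emph{Cyclic reduction densities for elliptic curves},
Res. Number Theory \textbf{9} (2023), no.~3; arXiv:2001.00028.

\bibitem{CCS}
P. L. Clark, B. Cook and J. Stankewicz,
\emph{Torsion points on elliptic curves with complex multiplication},
arXiv:0907.2499.

\bibitem{Jones}
N. Jones,
\emph{A bound for the conductor of an open subgroup of $\GL_2$
associated to an elliptic curve},
Pacific J. Math. \textbf{308} (2020), 307--331; arXiv:1904.10431.

\bibitem{Lang}
S. Lang, \emph{Elliptic functions}, 2nd ed.,
Graduate Texts in Mathematics 112, Springer, 1987.

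\bibitem{MS}
A. Milner and J. Shotton,
\emph{The smallest invariant factor of elliptic curves, and
coincidences}, preprint (2026), arXiv:2604.21601.

\bibitem{Murty}
M. R. Murty, \emph{On Artin's conjecture},
J. Number Theory \textbf{16} (1983), 147--168.

\bibitem{Serre68}
J.-P. Serre,
\emph{Abelian $\ell$-adic representations and elliptic curves},
Benjamin, 1968.

\bibitem{Serre72}
J.-P. Serre,
\emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes
elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{AEC}
J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed.,
Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Streng}
M. Streng,
\emph{Divisibility sequences for elliptic curves with complex
multiplication}, Algebra Number Theory \textbf{2} (2008), 183--208.

\end{thebibliography}

\end{document}
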